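\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\AHs}{\mathcal{AH}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hX}{\widehat X}
\newcommand{\hd}{\widehat d}

\title[Acylindrical actions are joins of two cobounded actions]{Every acylindrical action on a hyperbolic space\\ is the join of two cobounded ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every acylindrical action of a countable group on a hyperbolic space is weakly equivalent to the product of two cobounded acylindrical actions on hyperbolic spaces. Hence a largest cobounded acylindrical action, whenever it exists, dominates all acylindrical actions. We deduce that a subgroup of a hyperbolic group has a largest acylindrical action if and only if it is itself hyperbolic. We also show that every separable hyperbolic space embeds quasi-isometrically in an acylindrical hyperbolic Cayley graph of any countable acylindrically hyperbolic group. The main tool is a folding operation for hyperbolic graphs which preserves hyperbolicity and acylindricity.
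\end{abstract}

\maketitle

\section{Introduction}

An acylindrically hyperbolic group has many acylindrical actions on hyperbolic spaces, and a basic problem is to decide whether one of them contains the information in all the others. Write $f\lesssim f'$ if $f\le Cf'+C$ for some constant $C$, and $f\asymp f'$ if $f\lesssim f'\lesssim f$. An action $G\curvearrowright Z$ \textbf{dominates} $G\curvearrowright X$ if $d_X(x,gx)\lesssim d_Z(z,gz)$ as functions of $g\in G$, for some (equivalently, any) base points. Two actions which dominate each other are \textbf{weakly equivalent}.

Abbott, Balasubramanya and Osin \cite{ABO} used domination to make the classes of cobounded actions of $G$ on hyperbolic spaces into a poset $\mathcal H(G)$. Its elements are represented by hyperbolic Cayley graphs of $G$, and the acylindrical actions form a subposet $\AHs(G)$.

These posets omit many natural actions. Discrete groups of isometries of $\mathbb H^n$ rarely act coboundedly, and coboundedness is usually lost on passing to a subgroup. One can obtain a cobounded action by coning off, as in \cite[Appendix A]{BFGS}, but this discards the geometry far from the orbit. Our main result says that all of this geometry can be recovered from two cobounded actions.

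\begin{thmi}\label{thm:main}
Let a countable group $G$ act on a geodesic hyperbolic space $X$. Suppose that the action is acylindrical, or that it has a loxodromic WPD element. Then there are cobounded actions of $G$ on a quasi-tree $T$ and on a hyperbolic graph $Y$ such that
\[
d_X(x,gx)\asymp d_T(t,gt)+d_Y(y,gy).
\]
The action on $T$ is acylindrical. If the action on $X$ is acylindrical, then so is the action on $Y$.
\end{thmi}

Thus $G\curvearrowright X$ is the least upper bound of $G\curvearrowright T$ and $G\curvearrowright Y$ among all isometric actions of $G$. Theorem \ref{thm:subgroups} below shows that one cobounded action does not suffice. Some hypothesis on $X$ is also needed. The group $\mathrm{SL}_3(\mathbb Z)$ acts properly on the combinatorial horoball over its Cayley graph, while its cobounded actions on hyperbolic spaces have bounded orbits \cite{Haettel}.

\subsection{Accessibility}
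A group is \textbf{$\AHs$--accessible} if $\AHs(G)$ has a largest element, which is then called its \textbf{largest acylindrical action}. It is \textbf{strongly $\AHs$--accessible} if this element dominates all acylindrical actions of $G$ on hyperbolic spaces, cobounded or not. The stronger property is the one used in combination theorems, and it has been verified class by class: for instance for mapping class groups and right-angled Artin groups in \cite{ABO}, and for free-by-cyclic groups in \cite{KP}. The two properties turn out to be the same.

\begin{cori}\label{cor:strong}
Let $G$ be countable. An action of $G$ which dominates every element of $\AHs(G)$ dominates every acylindrical action of $G$ on a hyperbolic space. In particular, if $G$ is $\AHs$--accessible then it is strongly $\AHs$--accessible.
\end{cori}

For example, the combination theorem in \cite[Section 7]{ABO} now shows that a countable group which is hyperbolic relative to finitely many $\AHs$--accessible subgroups is $\AHs$--accessible.

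\subsection{Subgroups of hyperbolic groups}
Earlier examples of finitely generated groups without a largest acylindrical action include Dunwoody's inaccessible group \cite{Abbott}, a finitely presented group in \cite{ABO}, and the small cancellation groups of Abbott and Hume \cite{AH}. We obtain a general obstruction. An action is \textbf{proper} if $\{g \mid d(x,gx)\le r\}$ is finite for all $x$ and $r$.

\begin{thmi}\label{thm:subgroups}
Let $G$ be a subgroup of a hyperbolic group or, more generally, any group with a proper acylindrical action on a hyperbolic space. The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is a hyperbolic group.
\item $G$ is $\AHs$--accessible.
\item Any two elements of $\AHs(G)$ have a common upper bound in $\mathcal H(G)$.
\end{enumerate}
\end{thmi}

Finiteness properties do not detect which subgroups of a hyperbolic group are hyperbolic: there are non-hyperbolic subgroups which are finitely generated \cite{Rips}, finitely presented \cite{Brady}, and even of type $F$ \cite{IMM}. By Theorem \ref{thm:subgroups}, the existence of a largest acylindrical action does detect this. In particular, there is a group of type $F$ which has no largest acylindrical action, although it has an acylindrical action in which every non-trivial element is loxodromic. The theorem also corrects a remark in the introduction of \cite{AH}, where all finitely generated subgroups of hyperbolic groups are listed as $\AHs$--accessible.

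Our construction further shows that coboundedness and acylindricity place no restriction on which separable hyperbolic spaces can occur as subspaces.

\begin{thmi}\label{thm:universal}
Let $G$ be a countable acylindrically hyperbolic group and let $Z$ be a separable geodesic hyperbolic space. Then $Z$ embeds quasi-isometrically in a hyperbolic Cayley graph of $G$ on which $G$ acts acylindrically. In particular, some element of $\AHs(G)$ has infinite asymptotic dimension.
\end{thmi}

\subsection*{The construction}
We bring the orbit of a base point $o$ close to each vertex $v$ of $X$. To do so, we take a geodesic from $o$ which stays near the orbit and has small overlaps with its translates, and fold it onto $[o,v]$. This is a coarse version of a Stallings fold \cite{Stallings}. Joining points at equal distance from a base point is also the idea behind the laced cones of \cite{AH}. Here, however, the geodesics $[o,v]$ are arbitrary and may overlap one another along their entire lengths, so small cancellation holds on only one side of each fold. The quasi-tree $T$, which comes from the work of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBF,BBFS}, records the distance lost in the process.

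\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:fold} we define folded graphs and a family of preferred paths in them. Hyperbolicity is proved in Section \ref{sec:hyp} and acylindricity in Section \ref{sec:acyl}. In Section \ref{sec:main} we choose the folds and prove the results stated above.

\section{Preliminaries}\label{sec:prelim}

Hyperbolic spaces are geodesic. Graphs are connected, have edges of length one and need not be locally finite. We put $[t]_K=t$ if $t\ge K$ and $[t]_K=0$ otherwise.

\subsection{Projections}
For a quasi-convex set $Q$ of vertices in a hyperbolic graph, let $\pi_Q$ be a nearest point projection and put $d_Q(x,y)=d(\pi_Qx,\pi_Qy)$. We use the following standard consequences of thin quadrilaterals.

\begin{lemma}\label{lem:proj}
There is a constant $c$, depending only on the constants of hyperbolicity and quasi-convexity, with the following properties.
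\begin{enumerate}[(a)]
\item We have $d_Q(x,y)\le d(x,y)+c$, and $d_Q(p,q)\le d_Q(x,y)+c$ for all $p,q\in[x,y]$.
\item If $d_Q(x,y)\ge c$, then $[x,y]$ has a subsegment $I_Q$, lying within $c$ of $Q$, which starts within $c$ of $\pi_Qx$ and ends within $c$ of $\pi_Qy$.
\item If $Q$ is a geodesic and $z\in[x,y]$, then $\pi_Qz$ is within $c$ of the arc of $Q$ between $\pi_Qx$ and $\pi_Qy$.
\end{enumerate}
Now consider a family of uniformly quasi-convex sets with $\diam\pi_Q(Q')\le B$ whenever $Q\ne Q'$. The following hold, with constants that depend also on $B$.
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item The segments $I_Q\subseteq[x,y]$ have uniformly bounded pairwise overlaps. Hence the sets $Q$ for which $d_Q(x,y)$ exceeds a suitable constant are linearly ordered along $[x,y]$, and there are at most $d(x,y)$ of them. If $Q'$ precedes $Q$, then $\pi_Q(Q')$ is uniformly close to $\pi_Qx$, and $\pi_{Q'}(Q)$ is uniformly close to $\pi_{Q'}y$.
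\item \textup{(Behrstock inequality.)} For $Q\ne Q'$ and any $x$, either $\pi_Qx$ is uniformly close to $\pi_Q(Q')$, or $\pi_{Q'}x$ is uniformly close to $\pi_{Q'}(Q)$.
\end{enumerate}
\end{lemma}

Recall also that if an isometry of a $\delta$--hyperbolic space moves $x$ and $y$ by at most $\varepsilon$, then its displacement on $[x,y]$ is bounded in terms of $\varepsilon$ and $\delta$.

\subsection{Criteria for hyperbolicity}

\begin{proposition}[{\cite[Proposition 3.1]{Bowditch}}]\label{prop:guess}
Let $Y$ be a graph and $h\ge0$. Suppose that for all vertices $x,y$ we are given a connected subgraph $P(x,y)$ containing $x$ and $y$. Suppose that $P(x,y)$ always lies in the $h$--neighbourhood of $P(x,z)\cup P(z,y)$, and that $\diam P(x,y)\le h$ when $d(x,y)\le1$. Then $Y$ is hyperbolic, and $P(x,y)$ is at uniformly bounded Hausdorff distance from any geodesic from $x$ to $y$.
\end{proposition}

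\begin{proposition}[{\cite[Proposition 2.5]{KR}}]\label{prop:KR}
Let $\hX$ be obtained by adding edges to a hyperbolic graph $X$. Suppose that the $X$--geodesics joining the ends of added edges have uniformly bounded diameter in $\hX$. Then $\hX$ is hyperbolic, and geodesics of $X$ and $\hX$ with the same endpoints are at uniformly bounded Hausdorff distance in $\hX$.
\end{proposition}

\subsection{Acylindrically hyperbolic groups}
An action $G\curvearrowright X$ is \textbf{acylindrical} if for every $\varepsilon$ there are $R,N$ such that, whenever $d(x,y)\ge R$, at most $N$ elements move both $x$ and $y$ by at most $\varepsilon$. A loxodromic element $a$ is \textbf{WPD} if for all $x$ and $\varepsilon$ there is an $n$ such that only finitely many elements move both $x$ and $a^nx$ by at most $\varepsilon$.

An acylindrical action on a hyperbolic space with unbounded orbits has a loxodromic element, which is WPD, and the action is non-elementary unless $G$ is virtually cyclic \cite[Theorem 1.1]{Osin}. A loxodromic WPD element $a$ lies in a unique maximal virtually cyclic subgroup $E(a)$, which is almost malnormal. A group containing such an element has a unique maximal finite normal subgroup $K(G)$. See \cite[Section 6]{DGO} for these facts.

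\begin{theorem}[\cite{DGO,BBF,BBFS}]\label{thm:BBF}
Let $G$ act on a hyperbolic graph $X$ with base vertex $o$, and let $a$ be loxodromic and WPD. The sets $\alpha o$, for $\alpha\in G/E(a)$, are uniformly quasi-convex and have uniformly bounded projections to one another. Write $\pi_\alpha$ and $d_\alpha$ for $\pi_{\alpha o}$ and $d_{\alpha o}$. There is a cobounded acylindrical action of $G$ on a quasi-tree $T$ such that, for all sufficiently large $K$,
\begin{equation}\label{eq:T}
\sum_\alpha[d_\alpha(o,go)]_K\lesssim d_T(t,gt)\lesssim d_X(o,go).
\end{equation}
\end{theorem}

The bound on projections is in \cite[Section 6]{DGO}. The space $T$ is the quasi-tree of metric spaces built from the quasi-lines $\alpha o$ in \cite[Section 4]{BBF}, and its acylindricity is proved in \cite[Section 6]{BBFS}. Both inequalities follow from the distance formula for $T$; for the second one, use Lemma \ref{lem:proj}(b) and (d) to bound the sum of the large projections by $d_X$.

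\begin{lemma}\label{lem:a}
Suppose that $G$ is not virtually cyclic, that $K(G)=1$, and that $G$ acts on a hyperbolic graph $X$ with a loxodromic WPD element. Then there is a loxodromic WPD element $a$ with $E(a)=\langle a\rangle$.
\end{lemma}

\begin{proof}
For a cobounded non-elementary acylindrical action this is \cite[Lemma 5.6]{Hull}. Apply that result to the quasi-tree of Theorem \ref{thm:BBF}. Since $X$ dominates this quasi-tree, the resulting element is loxodromic and WPD on $X$ as well.
\end{proof}

\section{Folded graphs}\label{sec:fold}

\subsection{Constructing the graphs}
Let a group $G$ act on a $\delta$--hyperbolic graph $X$. For a geodesic $\sigma\colon\{0,\dots,n\}\to X$ we regard projections as numbers: $\pi_\sigma x$ is the least $j$ minimising $d(x,\sigma(j))$, and $d_\sigma(x,y)=|\pi_\sigma x-\pi_\sigma y|$.

\begin{definition}\label{def:system}
A \textbf{folding system} is a set $\Sigma$ with a free $G$--action, together with an equivariant assignment to each $\sigma\in\Sigma$ of two geodesics of the same finite length, written $\sigma$ and $\bar\sigma$, with $\sigma(0)=\bar\sigma(0)$. We require a constant $B$ such that
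\begin{enumerate}
\item[(F1)] $\diam\pi_\sigma(\rho)\le B$ for all distinct $\sigma,\rho\in\Sigma$;
\item[(F2)] $\diam\pi_\sigma(\bar\rho)\le B$ for all $\sigma,\rho\in\Sigma$, distinct or not.
\end{enumerate}
The \textbf{folded graph} $Y$ is obtained from $X$ by adding an edge between $\sigma(j)$ and $\bar\sigma(j)$ for each $\sigma$ and each $j\ge1$. We call this edge the \textbf{rung} of $\sigma$ at \textbf{level} $j$.
\end{definition}

Nothing is assumed about the overlaps of the geodesics $\bar\sigma$ with one another. Note that $\pi_\sigma\le B$ on $\bar\sigma$, and that $\diam\pi_\sigma(\rho\cup\bar\rho)\le2B$ when $\rho\neq\sigma$.

\begin{theorem}\label{thm:fold}
The folded graph $Y$ is hyperbolic. For every $M$ we have, uniformly in the vertices $x$ and $y$,
\begin{equation}\label{eq:fold}
d_X(x,y)\lesssim d_Y(x,y)+\sum_{\sigma\in\Sigma}[d_\sigma(x,y)]_M.
\end{equation}
If $G$ acts acylindrically on $X$, then it acts acylindrically on $Y$.
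\end{theorem}

The proof occupies this section and the next two. In these sections $O(1)$ denotes a quantity bounded in terms of $\delta$ and $B$ alone. We fix $\theta$ much larger than all such bounds that occur. In particular, Lemma \ref{lem:proj}(d) applies to all $\sigma$ with $d_\sigma(x,y)\ge\theta/2$. A \textbf{uniform} constant may depend on $\delta$, $B$ and $\theta$.

\subsection{Associated paths}
A geodesic of $X$ can be far from geodesic in $Y$, since it may travel down $\bar\sigma$ and then up $\sigma$. The following paths avoid this backtracking.

A \textbf{crossing} of $\sigma$ is an oriented rung. It is an \textbf{entrance} if it goes from $\sigma(j)$ to $\bar\sigma(j)$, and an \textbf{exit} if it goes the other way.

\begin{definition}
An \textbf{itinerary} from $x$ to $y$ is a set of crossings, with at most one entrance and at most one exit for each $\sigma$, which satisfies the conditions below. We say that $\sigma$ is \textbf{used} if one of its crossings occurs.
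\begin{enumerate}
\item[(I1)] If $\sigma$ is used, then $d_\sigma(x,y)\ge\theta$.
\item[(I2)] If $\sigma$ has an entrance at level $j$, then $\pi_\sigma x\ge\theta$ and $|j-\pi_\sigma x|\le3\theta$. The same holds for exits, with $y$ in place of $x$.
\item[(I3)] If $\sigma$ is used or $d_\sigma(x,y)\ge10\theta$, then $\sigma$ has an entrance unless $\pi_\sigma x<10\theta$, and an exit unless $\pi_\sigma y<10\theta$.
\end{enumerate}
Order the crossings by the order of the used elements along $[x,y]$, placing the entrance of each $\sigma$ before its exit. A \textbf{route} is a path in $Y$ from $x$ to $y$ which traverses the crossings of an itinerary in this order and otherwise consists of geodesics of $X$, one between each pair of consecutive crossings and one at each end. These geodesics are the \textbf{legs} of the route, and their endpoints are its \textbf{corners}. The length of a route $P$ is written $|P|$.
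\end{definition}

Two itineraries will be important.
\begin{itemize}
\item For the \textbf{standard} itinerary, consider all $\sigma$ with $d_\sigma(x,y)\ge2\theta$. Include the entrance at level $\pi_\sigma x$ if $\pi_\sigma x\ge4\theta$, and the exit at level $\pi_\sigma y$ if $\pi_\sigma y\ge4\theta$.
\item The \textbf{full} itinerary is defined in the same way, with both $2\theta$ and $4\theta$ replaced by $\theta$.
\end{itemize}

By (I3), an unused $\sigma$ always has $d_\sigma(x,y)<10\theta$. Lemma \ref{lem:proj}(d) gives the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $d_\sigma(x,y)\ge\theta$ and that $u$ is an end of a crossing of $\rho\ne\sigma$ in an itinerary from $x$ to $y$. Then $\pi_\sigma u=\pi_\sigma x+O(1)$ if $\rho$ precedes $\sigma$, and $\pi_\sigma u=\pi_\sigma y+O(1)$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:compare}
There is a uniform constant $C$ such that any two routes $P,P'$ from $x$ to $y$ are at Hausdorff distance at most $C$ in $Y$ and satisfy $|P'|\le C(|P|+1)^2$.
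\end{lemma}

\begin{proof}
Let $F$ be a route with the full itinerary. It suffices to show that $P$ and $F$ are uniformly close, that $|P|\lesssim|F|$, and that $|F|\lesssim|P|^2$.

First move each crossing of $P$ to the exact level $\pi_\sigma x$ or $\pi_\sigma y$. Each corner moves by at most $3\theta$ in $X$. This changes $P$ by a uniform Hausdorff distance and $|P|$ by a uniform amount per crossing. We may therefore assume that the itinerary of $P$ is contained in that of $F$.

Let $[u,u']$ be a leg of $P$, and let $F'$ be the corresponding subpath of $F$. Consider a crossing in $F'$, say of $\sigma$ at level $j$. We claim that
\begin{equation}\label{eq:omitted}
d_\sigma(u,u')\ge\theta-O(1)\quad\text{and}\quad d_X(\sigma(j),[u,u'])=O(1).
\end{equation}
If $P$ does not use $\sigma$, then $(*)$ gives $\pi_\sigma u=\pi_\sigma x+O(1)$ and $\pi_\sigma u'=\pi_\sigma y+O(1)$, and Lemma \ref{lem:proj}(b) applies. If $P$ uses $\sigma$, we may assume by symmetry that it contains the exit and omits the entrance. Then $\theta\le j=\pi_\sigma x<10\theta$. We have $\pi_\sigma u=j+O(1)$, while $u'\in\bar\sigma$ gives $\pi_\sigma u'\le B$. Again Lemma \ref{lem:proj}(b) proves the claim.

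Each $\sigma$ occurring in $F'$ does so in one of two ways. It may have both crossings in $F'$. Then $d_\sigma(x,y)<10\theta$, so these crossings and the leg between them form a path of length less than $10\theta+2$, whose ends are less than $10\theta$ apart in $X$. Otherwise it has one crossing in $F'$. Its level is then less than $11\theta$: this was noted above if $P$ uses $\sigma$, and if not, then $d_\sigma(x,y)<10\theta$ and the other projection is less than $\theta$. The ends of this crossing are less than $22\theta$ apart in $X$.

Replace these short subpaths of $F'$ by geodesics of $X$. We obtain a path in $X$ from $u$ to $u'$, of length at most $22\theta|F'|$. By \eqref{eq:omitted}, it is a concatenation of geodesics whose ends are uniformly close to $[u,u']$. It therefore lies in a uniform neighbourhood of $[u,u']$ and, since it joins $u$ to $u'$, is at uniform Hausdorff distance from $[u,u']$. Finally, \eqref{eq:omitted} and Lemma \ref{lem:proj}(d) show that at most $d_X(u,u')$ elements of $\Sigma$ occur in $F'$. Hence $|F'|\lesssim d_X(u,u')^2$. Summing over the legs of $P$ completes the proof.
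\end{proof}

\begin{lemma}\label{lem:subpath}
Let $P$ be a standard route from $x$ to $y$. Then every subpath of $P$, from $p$ to $q$ say, is a route from $p$ to $q$. If it contains both crossings of $\sigma$, then $d_\sigma(p,q)=d_\sigma(x,y)+O(1)$.
\end{lemma}

\begin{proof}
We follow $\pi_\sigma$ along $P$. By Lemma \ref{lem:proj}(c), its values on a leg lie between its values at the two corners, up to $O(1)$.

Suppose that $P$ does not use $\sigma$, so that $d_\sigma(x,y)<4\theta$. Every corner other than $x,y$ lies in a set $\rho\cup\bar\rho$ which comes within $O(1)$ of $[x,y]$ and has bounded projection to $\sigma$. Thus $\diam\pi_\sigma(P)\le4\theta+O(1)$.

Suppose that $P$ uses $\sigma$. By $(*)$, we have $\pi_\sigma=\pi_\sigma x+O(1)$ before the entrance, if there is one, and $\pi_\sigma=\pi_\sigma y+O(1)$ after the exit, if there is one. Call the rest of $P$ the inner part. If both crossings are present, then $\pi_\sigma=O(1)$ on the inner part. If only the entrance is present, then $\pi_\sigma\le\pi_\sigma y+O(1)$ there, where $\pi_\sigma y<4\theta$ and $\pi_\sigma y\le\pi_\sigma x-2\theta$. The remaining case is symmetric. So if $j$ is the level of any crossing of $\sigma$ on $P$, then
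\[
\pi_\sigma\le\min\{4\theta,\,j-2\theta\}+O(1)\quad\text{on the inner part.}
\]

It follows that $d_\sigma(p,q)\le4\theta+O(1)$ if the subpath contains no crossing of $\sigma$. If it contains one or two crossings, the same estimates give (I1)--(I3) for $(p,q)$, as well as the last assertion of the lemma.

It remains to check the order. Suppose that the subpath uses $\rho$ before $\sigma$. Then $\pi_\sigma p$ and $\pi_\sigma(\rho)$ are both within $O(1)$ of $\pi_\sigma x$. As $d_\sigma(p,q)\ge\theta$, Lemma \ref{lem:proj}(d) shows that $\rho$ precedes $\sigma$ along $[p,q]$.
\end{proof}

\section{Hyperbolicity of folded graphs}\label{sec:hyp}

The tolerance in the definition of an itinerary allows us to reduce any triangle in $Y$ to a single triangle in $X$.

\begin{lemma}\label{lem:triangle}
For any vertices $x_1,x_2,x_3$ there are vertices $w_i$ and paths $A_i$ from $x_i$ to $w_i$ such that, for $i\ne j$, the concatenation $A_i\,[w_i,w_j]\,A_j^{-1}$ is a route from $x_i$ to $x_j$. Here $[w_i,w_j]$ is a geodesic of $X$.
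\end{lemma}

\begin{proof}
Let $m$ be a vertex within $O(1)$ of all three $X$--geodesics $[x_i,x_j]$. By Lemma \ref{lem:proj}(a) and (c),
\begin{equation}\label{eq:additive}
d_\sigma(x_i,x_j)=d_\sigma(x_i,m)+d_\sigma(m,x_j)+O(1)\qquad(i\ne j).
\end{equation}
Put $S_i=\{\sigma\mid d_\sigma(x_i,m)\ge2\theta\}$, ordered along $[x_i,m]$. Along $[x_i,x_j]$ we meet the elements of $S_i$ in order, and then those of $S_j$ in reverse order. If $\sigma\in S_i\cap S_j$, then $I_\sigma\subseteq[x_i,x_j]$ extends on both sides of $m$. Since overlaps are bounded, $\sigma$ is then the last element of both $S_i$ and $S_j$. No $\sigma$ lies in all three sets: if $\pi_\sigma x_k$ is the middle one of the three projections, then \eqref{eq:additive} gives $d_\sigma(x_k,m)=O(1)$.

Let $P_i$ be a standard route from $x_i$ to $m$. List the crossings of $P_i$, followed by those of $P_j^{-1}$. If some $\sigma\in S_i\cap S_j$ has $\pi_\sigma m\ge4\theta$, the list contains the exit of $\sigma$ at level $\pi_\sigma m$ followed by its reverse. In this case cancel these two crossings.

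We check that the result is an itinerary from $x_i$ to $x_j$. Condition (I1) follows from \eqref{eq:additive}. If $\sigma\notin S_i\cup S_j$, then $d_\sigma(x_i,x_j)<4\theta$ and nothing more is required. If $\sigma\in S_i\cap S_j$, its remaining crossings are those of the standard itinerary from $x_i$ to $x_j$. Finally, let $\sigma\in S_i\setminus S_j$, so that $|\pi_\sigma m-\pi_\sigma x_j|<2\theta$. Its entrance is as in the standard itinerary. If it has an exit, then the level is $\pi_\sigma m\ge4\theta$, so $\pi_\sigma x_j>2\theta$. If it has none, then $\pi_\sigma x_j<6\theta$. Thus (I2) and (I3) hold. The case $\sigma\in S_j\setminus S_i$ is symmetric.

If no cancellation occurs for any pair, let $A_i$ be $P_i$ without its last leg. Otherwise cancellation occurs for exactly one pair, say $\{1,2\}$. Then $P_1$ and $P_2$ have the same last crossing, from $\bar\sigma(k)$ to $\sigma(k)$. For $i=1,2$, let $[w_i,\bar\sigma(k)]$ be the leg of $P_i$ before this crossing, and let $A_i$ be the part of $P_i$ before that leg. Put $w_3=\bar\sigma(k)$. Let $A_3$ consist of $P_3$ without its last leg, then a geodesic of $X$ to $\sigma(k)$, and then the rung to $w_3$. In both cases the three concatenations have the itineraries constructed above.
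\end{proof}

\begin{proposition}\label{prop:hyp}
The graph $Y$ is hyperbolic, and standard routes are uniform quasi-geodesics. There is an increasing function $f$ such that every route from $x$ to $y$ has length at most $f(d_Y(x,y))$. Moreover, \eqref{eq:fold} holds.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:triangle} and \ref{lem:compare}, triangles of standard routes are uniformly thin. The standard route between the ends of an edge of $X$ has length one. Consider the ends $\sigma(j)$ and $\bar\sigma(j)$ of a rung. Their projections to $\sigma$ are $j$ and at most $B$, and their projections to any other element of $\Sigma$ differ by at most $2B$. So the standard route is the rung itself if $j\ge4\theta$, and is a geodesic of $X$ of length less than $8\theta$ otherwise. Proposition \ref{prop:guess} now shows that $Y$ is hyperbolic. With Lemma \ref{lem:compare}, it also gives a uniform $H$ such that every route lies within $H$ of a $Y$--geodesic with the same ends.

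Of the three routes in Lemma \ref{lem:triangle}, each is at most as long as the other two together. Lemma \ref{lem:compare} and induction on $d_Y(x,y)$ therefore give the function $f$.

By Lemma \ref{lem:subpath}, the first and last visits of a standard route to a ball of radius $H$ are at most $f(2H)$ apart along the route. A subpath from $p$ to $q$ is covered by $d_Y(p,q)+1$ such balls, so its length is at most $(f(2H)+1)(d_Y(p,q)+1)$. Thus standard routes are uniform quasi-geodesics.

Finally, we convert a standard route $P$ from $x$ to $y$ into a path in $X$. If $\sigma$ has two crossings, replace them and the leg between them by an arc of $\sigma$. This does not increase the length. If $\sigma$ has one crossing, its level $j$ is at most $d_\sigma(x,y)+4\theta$. Replace this crossing by the path of length $2j$ through $\sigma(0)$. There are at most $|P|$ crossings, so
\[
d_X(x,y)\le(1+8\theta+2M)|P|+2\sum_\sigma[d_\sigma(x,y)]_M.
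\]
Since $|P|\lesssim d_Y(x,y)$, this proves \eqref{eq:fold}.
\end{proof}

\section{Acylindricity of actions on folded graphs}\label{sec:acyl}

The next proposition completes the proof of Theorem \ref{thm:fold}.

\begin{proposition}
If $G\curvearrowright X$ is acylindrical, then so is $G\curvearrowright Y$.
\end{proposition}

\begin{proof}
Fix $\varepsilon$. Let $P$ be a standard route between vertices $x,y$ that are far apart in $Y$, and let $g$ move both $x$ and $y$ by at most $\varepsilon$ in $Y$. By Proposition \ref{prop:hyp}, there is $\varepsilon'\ge\varepsilon$, independent of $x,y$ and $g$, such that $d_Y(p,gp)\le\varepsilon'$ for all $p\in P$. Put $r=f(\varepsilon')$. By considering the standard route from $u$ to $v$, we see that
\begin{equation}\label{eq:near}
d_Y(u,v)\le\varepsilon',\quad d_\sigma(u,v)\ge2\theta,\quad\pi_\sigma u\ge4\theta
\quad\Longrightarrow\quad d_Y(u,\sigma(\pi_\sigma u))\le r.
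\end{equation}
Call a crossing of $\sigma$ on $P$ \textbf{wide} if both its level and $d_\sigma(x,y)$ are at least $10\theta$.

\medskip\noindent\textbf{Case 1.} \emph{Some wide crossing is at $Y$--distance more than $r+\varepsilon+4\theta$ from both $x$ and $y$.}

By symmetry we may assume that it is the exit of $\sigma$, at level $j=\pi_\sigma y$. By \eqref{eq:near} applied to $(y,gy)$, we have $|\pi_\sigma(gy)-j|<2\theta$. We also have $|\pi_\sigma(gx)-j|\ge4\theta$. Otherwise $\pi_\sigma(gx)>6\theta$ and $d_\sigma(gx,x)>6\theta$, and \eqref{eq:near} applied to $(gx,x)$ would put $\sigma(j)$ within $r+\varepsilon+4\theta$ of $x$.

Hence $d_\sigma(gx,gy)\ge2\theta$ and $\pi_\sigma(gy)\ge4\theta$. Translating by $g^{-1}$, we find that $P$ contains an exit of $g^{-1}\sigma$. The terminal vertex $p$ of this exit satisfies $gp=\sigma(\pi_\sigma(gy))$, so $p$ lies within $\varepsilon'+2\theta$ of $\sigma(j)$. As $P$ is a uniform quasi-geodesic, this leaves boundedly many possibilities for $g^{-1}\sigma$. Since $G$ acts freely on $\Sigma$, there are boundedly many possibilities for $g$.

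\medskip\noindent\textbf{Case 2.} \emph{There is no such crossing.}

Let $R>2r+20\theta$ be a constant to be chosen. Call a leg \textbf{short} if it joins the entrance and the exit of some $\sigma$ with $d_\sigma(x,y)<10\theta$. Such a leg has length less than $10\theta$, and the legs on either side of it are not short. So if $d_Y(x,y)$ is large enough, then $P$ has a subpath from $p$ to $q$ which contains no wide crossing, neither starts nor ends in a short leg, and satisfies $d_Y(p,q)\ge R$. We choose it independently of $g$.

We claim that $d_\sigma(p,q)<20\theta$ for every $\sigma$. If not, Lemma \ref{lem:subpath}, (I2) and (I3) show that the subpath contains a crossing of $\sigma$ at level at least $17\theta$. This crossing is not wide, so $d_\sigma(x,y)<10\theta$. Then $\pi_\sigma x$ and $\pi_\sigma y$ both exceed $7\theta$, so $P$ contains both crossings of $\sigma$, with a short leg between them. By the choice of $p$ and $q$, both crossings lie in the subpath. Lemma \ref{lem:subpath} gives $d_\sigma(p,q)\le10\theta+O(1)$, a contradiction. By equivariance, we also have $d_\sigma(gp,gq)<20\theta$ for every $\sigma$.

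Next we claim that $d_\sigma(p,gp)<50\theta$ for every $\sigma$. Suppose that $\pi_\sigma p\ge\pi_\sigma(gp)+50\theta$. Then $\pi_\sigma q\ge\pi_\sigma(gq)+10\theta$. By \eqref{eq:near}, the vertices $p$ and $q$ are within $r$ of $\sigma(\pi_\sigma p)$ and $\sigma(\pi_\sigma q)$ respectively. Thus $d_Y(p,q)\le2r+20\theta<R$, a contradiction. If instead $\pi_\sigma(gp)\ge\pi_\sigma p+50\theta$, the same argument gives $d_Y(gp,gq)<R$. This proves the claim, and likewise $d_\sigma(q,gq)<50\theta$.

Now \eqref{eq:fold}, with $M=50\theta$, bounds $d_X(p,gp)$ and $d_X(q,gq)$ by a constant $\varepsilon''$ which does not depend on $R$. Since $d_X(p,q)\ge R$, we can choose $R$ so that the acylindricity of $G\curvearrowright X$, applied with $\varepsilon''$, bounds the number of elements $g$.
\end{proof}

\section{Cobounded actions and accessibility}\label{sec:main}

Until Section \ref{sec:proofs}, we assume that $G$ is not virtually cyclic, that $K(G)=1$, and that $G$ acts with a loxodromic WPD element on a hyperbolic graph $X$ with countably many vertices. Fix a vertex $o$ and an element $a$ as in Lemma \ref{lem:a}. We call the cosets $\alpha\in G/\langle a\rangle$, and also the sets $\alpha o$, \textbf{lines}.

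Since $\langle a\rangle$ is almost malnormal and torsion-free, only the identity stabilises two distinct lines. Since $\langle a\rangle$ acts freely on the vertices of $X$, we may choose the projections $\pi_\alpha$ equivariantly. Our goal is the following.

\begin{proposition}\label{prop:main}
For every sufficiently large $K$, one can add a $G$--invariant set of edges to $X$ to obtain a hyperbolic graph $Y$ on which $G$ acts coboundedly and such that, for all vertices $x,y$,
\begin{equation}\label{eq:main}
d_X(x,y)\lesssim d_Y(x,y)+\sum_\alpha[d_\alpha(x,y)]_K.
\end{equation}
If $G\curvearrowright X$ is acylindrical, then so is $G\curvearrowright Y$.
\end{proposition}

In this section $O(1)$ denotes a quantity bounded in terms of the action, $o$, $a$ and an element $b\in G\setminus\langle a\rangle$, which we now fix.

\subsection{Coning off the lines}
We need arbitrarily long geodesics near the orbit whose translates have uniformly bounded overlaps. These need not exist in $X$, so we first pass to the graph $\hX$ obtained by joining any two vertices of a line by an edge. Write $\hd$ for its metric. The next lemma is standard (compare \cite[Proposition 5.40]{DGO} for part (d)), and we include a proof.

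\begin{lemma}\label{lem:cone}
There is a constant $C$ such that the following hold for all sufficiently large $K$.
\begin{enumerate}[(a)]
\item $\hX$ is hyperbolic, and geodesics of $X$ and $\hX$ with the same ends are at bounded Hausdorff distance in $\hX$.
\item If $d_\alpha(x,y)\ge C$, then every $\hX$--geodesic from $x$ to $y$ passes within $C$ of $\alpha o$.
\item If $d_\alpha(x,y)\ge K$, then every $\hX$--geodesic from $x$ to $y$ has an edge with both ends in $\alpha o$, and distinct such lines give distinct edges. Moreover,
\[
d_X(x,y)\lesssim\hd(x,y)+\sum_\alpha[d_\alpha(x,y)]_K.
\]
\item If $G\curvearrowright X$ is acylindrical, then so is $G\curvearrowright\hX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Proposition \ref{prop:KR}, and (b) follows from (a) and Lemma \ref{lem:proj}(b).

For (c), fix an $\hX$--geodesic from $x$ to $y$ and a line $\alpha$. At most one edge of the geodesic has both ends in $\alpha o$. Let $\lambda$ be the $X$--distance between its ends, or $0$ if there is no such edge. The ends of any other edge have projections to $\alpha$ at distance $O(1)$. The vertices within $C$ of $\alpha o$ span a subsegment of length at most $2C+1$, and by (b) the parts before and after it each change $\pi_\alpha$ by $O(1)$. Thus $d_\alpha(x,y)=\lambda+O(1)$. Two distinct lines intersect in a set of bounded $X$--diameter, which gives the first assertion. Summing the $X$--lengths of the edges gives the second.

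For (d), let $x,y$ be far apart in $\hX$, and let $g$ move both by at most $\varepsilon$ in $\hX$. In the rest of the proof, bounds may depend on $\varepsilon$. By (a), $g$ has bounded $\hX$--displacement on an $X$--geodesic $\gamma$ from $x$ to $y$.

Suppose that some line $\alpha$ has $d_\alpha(x,y)\ge K+2C$ and $\hd(\alpha o,\{x,y\})>\varepsilon+C$. By (b), $d_\alpha(x,gx)$ and $d_\alpha(y,gy)$ are less than $C$. So $\beta=g^{-1}\alpha$ satisfies $d_\beta(x,y)\ge K$. In particular $\beta$ is close to $\gamma$, and hence at bounded $\hX$--distance from $\alpha$. By (c), there are boundedly many possibilities for $\beta$. For each of them, $g$ sends $\beta$ to $\alpha$ and sends $\pi_\beta x$ to a point of $\alpha o$ within $X$--distance $C$ of $\pi_\alpha x$. This leaves boundedly many possibilities for $g$.

If there is no such line, fix $p,q\in\gamma$ which are far in $\hX$ from $x$, from $y$ and from each other. By (a), the $X$--geodesics $[x,gx]$ and $[y,gy]$ are far from $gp$. So $gp$ is within $X$--distance $O(1)$ of some $p'\in\gamma$, and $\hd(p,p')$ is bounded. If some $d_\alpha(p,p')$ were very large, then $\alpha$ would be close to $p$ by (b), and $d_\alpha(x,y)$ would be large by Lemma \ref{lem:proj}(a). This is excluded. Hence (c), with a larger threshold, bounds $d_X(p,p')$ and therefore $d_X(p,gp)$. The same holds for $q$, and the acylindricity of $G\curvearrowright X$ finishes the proof.
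\end{proof}

\subsection{Choosing the folds}
Given positive integers $n_1,\dots,n_m$, define
\[
g_0=1,\qquad g_j=g_{j-1}a^{n_j}b,\qquad h=g_m,\qquad\alpha_j=g_{j-1}\langle a\rangle,\qquad\lambda_j=d_X(o,a^{n_j}o).
\]
Let $\eta$ be an $\hX$--geodesic from $o$ to $ho$. The next two lemmas show that the numbers $\lambda_j$ can be read off from any geodesic which follows $\eta$ for long enough.

\begin{lemma}\label{lem:word}
There is a constant $C_0$, independent of $m$ and of the $n_j$, such that the following hold provided that all the $n_j$ exceed a fixed constant.
\begin{enumerate}[(a)]
\item $|d_{\alpha_j}(o,ho)-\lambda_j|\le C_0$ for each $j$.
\item $d_\beta(o,ho)\le C_0$ for every other line $\beta$.
\item Every vertex of $\eta$ is within $\hX$--distance $C_0$ of some $\alpha_jo$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines $\alpha_j$ and $\alpha_{j+1}$ are distinct, and both pass within $d_X(o,bo)$ of $g_jo$. So the projection of each to the other lies within $O(1)$ of $g_jo$.

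We show by induction that $\pi_{\alpha_j}o$ is within $O(1)$ of $g_{j-1}o$. This is clear for $j=1$. If it holds for $j$, then $\pi_{\alpha_j}o$ is far from $\pi_{\alpha_j}(\alpha_{j+1}o)$, because $n_j$ is large. By the Behrstock inequality, $\pi_{\alpha_{j+1}}o$ is close to $\pi_{\alpha_{j+1}}(\alpha_jo)$, and hence to $g_jo$. The resulting bound does not depend on the one from the previous step. Arguing in the same way from the other end shows that $\pi_{\alpha_j}(ho)$ is within $O(1)$ of $g_jo$. This proves (a).

By Lemma \ref{lem:proj}(b), an $X$--geodesic $[o,ho]$ contains points $z_j$ within $O(1)$ of $g_jo$, with $z_0=o$ and $z_m=ho$. The subsegments $[z_{j-1},z_j]$ cover the geodesic. The $j$th has length $\lambda_j+O(1)$ and lies within $O(1)$ of $\alpha_jo$. With Lemma \ref{lem:cone}(a), this gives (c). If $d_\beta(o,ho)$ were large for another line $\beta$, then $I_\beta$ would have a long overlap with a subsegment $[z_{j-1},z_j]$ containing its midpoint. This contradicts the bound on $\pi_\beta(\alpha_jo)$, and proves (b).
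\end{proof}

\begin{lemma}\label{lem:read}
Put $C_1=4C+2C_0+3$. Let $\sigma$ be an initial segment of $\eta$, and take projections to $\sigma$ in $\hX$. Suppose that the integer $k$ lies between $\pi_\sigma x$ and $\pi_\sigma y$ and differs from both by at least $C_1$. Then there is a $j$ such that
\[
\hd(\sigma(k),\alpha_jo)\le C_0\quad\text{and}\quad|d_{\alpha_j}(x,y)-\lambda_j|\le C_1.
\]
Values of $k$ which differ by at least $2C_0+2$ give distinct lines.
\end{lemma}

\begin{proof}
We may assume that $\pi_\sigma x<\pi_\sigma y$. Put $u=\sigma(\pi_\sigma x)$ and $u'=\sigma(\pi_\sigma y)$, and choose $j$ using Lemma \ref{lem:word}(c). Since $u$ and $u'$ are nearest points, the $\hX$--geodesics $[x,u]$ and $[u',y]$ stay at distance at least $C_1/2$ from $\sigma(k)$. So do the subsegments $[o,u]$ and $[u',ho]$ of $\eta$. Lines have diameter one in $\hX$, so all four geodesics stay at distance more than $C$ from $\alpha_jo$. By Lemma \ref{lem:cone}(b), $d_{\alpha_j}(x,o)$ and $d_{\alpha_j}(y,ho)$ are less than $2C$. Now apply Lemma \ref{lem:word}(a). The last assertion holds because $\sigma$ is geodesic and lines have diameter one.
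\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let
\[
D=\{v\in V(X)\setminus\{o\}\mid d_X(v,o)=d_X(v,Go)\}.
\]
Every vertex of $X$ is a translate of $o$ or of an element of $D$. We first note that
\begin{equation}\label{eq:vertical}
d_\alpha(o,v)=O(1)\quad\text{for every $v\in D$ and every line $\alpha$.}
\end{equation}
Indeed, if $d_\alpha(o,v)\ge c$, then Lemma \ref{lem:proj}(b) gives $d_X(v,\pi_\alpha v)\le d_X(v,o)-d_\alpha(o,v)+3c$. Since $\pi_\alpha v\in Go$, this forces $d_\alpha(o,v)\le3c$. Let $K>3c$ be large enough for Lemma \ref{lem:cone}.

For each $v\in D$, choose a sequence $n_1,\dots,n_m$ of length $m=\hd(o,v)$. Since $D$ is countable, we can do this so that all the exponents are large enough for Lemma \ref{lem:word}, and so that the numbers $\lambda_j$, over all $v$ and all $j$, exceed $K+C_0+C_1$ and differ pairwise by more than $C_0+C_1$. Let $h_v$ and $\eta_v$ be the resulting element and geodesic. The $m$ lines associated with $v$ are distinct, by Lemma \ref{lem:word}(a). So Lemma \ref{lem:cone}(c) shows that $\eta_v$ has length at least $m$.

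Let $\sigma_v$ be the initial segment of $\eta_v$ of length $m$, and let $\bar\sigma_v$ be an $\hX$--geodesic from $o$ to $v$. Put $\Sigma=G\times D$, and assign the pair of geodesics $g\sigma_v$, $g\bar\sigma_v$ to $(g,v)$. We claim that this is a folding system in $\hX$. By equivariance, it is enough to consider projections to $\sigma=\sigma_v$. By Lemma \ref{lem:proj}(c), the projection of a geodesic is controlled by those of its endpoints.

\smallskip
\emph{Condition \textup{(F2)}.} Let $w\in D$ and $g\in G$. If $d_\sigma(go,gw)\ge2C_1+1$, then Lemma \ref{lem:read} provides a line $\alpha$ with $d_\alpha(go,gw)\ge K$. This contradicts \eqref{eq:vertical}.

\smallskip
\emph{Condition \textup{(F1)}.} The geodesic $g\sigma_w$ is contained in $g\eta_w$, which joins $go$ to $gh_wo$. Suppose that $d_\sigma(go,gh_wo)\ge2C_1+2C_0+4$. By Lemma \ref{lem:read}, two distinct lines $\alpha_j$ associated with $v$ satisfy
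\[
|d_{g^{-1}\alpha_j}(o,h_wo)-\lambda_j|\le C_1.
\]
By Lemma \ref{lem:word}, $g^{-1}\alpha_j$ is one of the lines associated with $w$, and its number $\lambda$ differs from $\lambda_j$ by at most $C_0+C_1$. Our choice of exponents forces $w=v$ and $g^{-1}\alpha_j=\alpha_j$. Thus $g$ stabilises two distinct lines, and so $(g,w)=(1,v)$.

\smallskip
Let $Y$ be the folded graph. By Theorem \ref{thm:fold} and Lemma \ref{lem:cone}, it is hyperbolic, and the action on it is acylindrical if the action on $X$ is. Each $v\in D$ is joined by a rung to the last vertex of $\sigma_v$, which is within $C_0$ of $Go$ by Lemma \ref{lem:word}(c). So the action on $Y$ is cobounded.

It remains to prove \eqref{eq:main}. Fix a large $M$, vertices $x,y$, and an $\hX$--geodesic between them. By Lemma \ref{lem:read}, each $\sigma\in\Sigma$ with $d_\sigma(x,y)\ge M$ gives at least $d_\sigma(x,y)/(4C_0+6)$ distinct lines $\alpha$ with $d_\alpha(x,y)\ge K$. These lines lie at bounded $\hX$--distance from the segment $I_\sigma$. The segments $I_\sigma$ are long and have bounded overlaps, so if $M$ is large enough, each line arises from at most two elements of $\Sigma$. Therefore
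\[
\sum_\sigma[d_\sigma(x,y)]_M\lesssim\#\{\alpha\mid d_\alpha(x,y)\ge K\}\le\sum_\alpha[d_\alpha(x,y)]_K.
\]
Applying \eqref{eq:fold} in $\hX$ gives $\hd(x,y)\lesssim d_Y(x,y)+\sum_\alpha[d_\alpha(x,y)]_K$. Together with Lemma \ref{lem:cone}(c), this proves \eqref{eq:main}.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the orbits are bounded, take $T$ and $Y$ to be points. Otherwise there is a loxodromic WPD element. If $G$ is virtually cyclic, let $T$ be a locally finite Cayley graph of $G$ and let $Y$ be a point. So assume that $G$ is not virtually cyclic.

We reduce to the setting of Proposition \ref{prop:main}. Fix $x\in X$, and choose a geodesic $[x,gx]$ for each $g\in G$. Let $V$ be the set of all $G$--translates of the points on these geodesics at integer distance from $x$. Then $V$ is countable, $G$--invariant and quasi-convex. Since $K(G)$ is finite and normal, its orbits in $Gx$ are uniformly bounded. By hyperbolicity, so are its orbits in $V$.

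Form a graph $X'$ whose vertices are the $K(G)$--orbits in $V$, two of them being adjacent if they are within a fixed large distance in $X$. The quotient map $V\to X'$ is an equivariant quasi-isometry. Hence $X'$ is a countable hyperbolic graph, and $G\curvearrowright X'$ is weakly equivalent to $G\curvearrowright X$. It has a loxodromic WPD element, and it is acylindrical if $G\curvearrowright X$ is. This action factors through $G/K(G)$, and a finite kernel does not affect acylindricity. We may therefore replace $G$ by $G/K(G)$ and $X$ by $X'$.

Choose $a$ by Lemma \ref{lem:a} and $T$ by Theorem \ref{thm:BBF}. Choose $Y$ by Proposition \ref{prop:main}, with $K$ large enough for \eqref{eq:T}. Since $d_Y\le d_X$, inequalities \eqref{eq:T} and \eqref{eq:main} give
\[
d_X(o,go)\lesssim d_Y(o,go)+d_T(t,gt)\lesssim d_X(o,go).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strong}]
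Given an acylindrical action on a hyperbolic space $X$, the actions on $T$ and $Y$ from Theorem \ref{thm:main} represent elements of $\AHs(G)$. Any action which dominates both of them dominates $G\curvearrowright X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subgroups}]
A subgroup of a hyperbolic group acts properly and acylindrically on a locally finite Cayley graph of that group. So let $G$ act properly and acylindrically on a hyperbolic space $X$. In particular, $G$ is countable.

If $G$ is hyperbolic, then a finite generating set gives the largest element of $\AHs(G)$. Thus (i) implies (ii), which clearly implies (iii). Assume (iii), and let $T$ and $Y$ be given by Theorem \ref{thm:main}. There is a generating set $S$ of $G$ whose Cayley graph is hyperbolic and dominates both $T$ and $Y$. It therefore dominates $X$, so $\sup_{s\in S}d_X(x,sx)<\infty$. By properness $S$ is finite, and so $G$ is a hyperbolic group.
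\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
As in the proof of Theorem \ref{thm:main}, we may assume that $K(G)=1$ and that $G$ acts acylindrically and non-elementarily on a countable hyperbolic graph $X_0$, with base vertex $o$. Up to quasi-isometry, we may also assume that $Z$ is a countable graph.

For each $g\in G$, attach a copy $Z_g$ of $Z$ to $X_0$ by identifying a fixed base vertex of $Z$ with $go$. The resulting graph $X$ is countable and hyperbolic, and $G$ permutes the copies freely. A vertex at distance more than $\varepsilon$ from $X_0$ is moved by more than $\varepsilon$ by every non-trivial element. It follows that $G\curvearrowright X$ is acylindrical.

Apply Proposition \ref{prop:main} to $X$. All vertices of $Z_1$ have the same set of nearest points on any given line. So for large $K$, the sum in \eqref{eq:main} vanishes when $x,y\in Z_1$, and $Z_1$ is quasi-isometrically embedded in $Y$. By the \v{S}varc--Milnor argument \cite[Section 3]{ABO}, the cobounded action on $Y$ is equivalent to the action on a Cayley graph of $G$. For the last assertion, take $Z$ to be a wedge of the real hyperbolic spaces $\mathbb H^n$, $n\ge2$.
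\end{proof}

\end{document}
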